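\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Critical and super-critical order Hardy-H\'enon equations]{Sharp Liouville type theorems and existence of solutions for critical and super-critical order Hardy-H\'enon equations in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of
\[
(-\Delta)^{m}u(x)=\frac{u^{p}(x)}{|x|^{a}},\qquad x\in\R^n\setminus\{0\},
\]
for $n\geq2$ and arbitrary $a\in\R$, $p>0$, with no condition at infinity. For all $n$ and $m$ we find a necessary and sufficient condition for a nontrivial solution to exist (Theorems \ref{T2} and \ref{T4}). For $n\leq2m$ we do the same for solutions that are continuous at the origin, apart from one exceptional range in odd dimensions (Theorems \ref{T1} and \ref{T4}). In particular, the critical order case $n=2m$ is settled completely. In the exceptional range we find a new critical exponent $p_*$: nontrivial radial continuous solutions exist if and only if $p\geq p_*$ (Theorem \ref{T3}).
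\end{abstract}

\maketitle
{\small\noindent{\bf Keywords:} Critical order, super-critical order, Hardy-H\'enon equations, Liouville theorems, critical exponent, sliding method.}

\section{Introduction}

This paper is about the existence of nontrivial solutions to
\begin{equation}\label{PDE}
\begin{cases}
(-\Delta)^{m}u(x)=\dfrac{u^{p}(x)}{|x|^{a}} & \text{in }\R^n\setminus\{0\},\\[2mm]
u\geq0,\quad u\in C^{2m}(\R^n\setminus\{0\}),
\end{cases}
\end{equation}
where $n\geq2$ and $m\geq1$ are integers, $a\in\R$ and $p>0$. Any solution of \eqref{PDE} is called a \emph{punctured solution}. It is a \emph{continuous solution} if it extends continuously to the origin. The \emph{classical solutions} of Ng\^o and Ye \cite{NY} are the continuous ones when $a>0$, and those in $C^{2m}(\R^n)$ when $a\leq0$. The order is called sub-critical, critical or super-critical according as $2m<n$, $2m=n$ or $2m>n$. Put
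\[
b:=2m-a,\qquad \theta:=\frac{b}{p-1}\ \ (p\neq1),\qquad Q(s):=\prod_{k=0}^{m-1}(s+2k)(n-2-2k-s).
\]
Then $(-\Delta)^m|x|^{-s}=Q(s)|x|^{-s-2m}$, and \eqref{PDE} is invariant under the scaling $u\mapsto\lambda^\theta u(\lambda\,\cdot)$. We first recall what is known.

\medskip
{\em (i) Sub-critical order.}
For $a<2m<n$ and $p>1$, nontrivial classical solutions exist exactly when $p\geq\frac{n+2m-2a}{n-2m}$. In this generality the result is in \cite{NY}. Earlier Liouville theorems are due to Gidas and Spruck \cite{GS}, Lin \cite{Lin}, Wei and Xu \cite{WX} and Dai and Qin \cite{DQ}, among others. Le \cite{Le} has recently treated the corresponding systems with H\'enon weights.

\medskip
{\em (ii) Critical and super-critical order.}
Let $p>1$. For $n=2m\geq4$ and $a<n$, Chen, Dai and Qin \cite{CDQ} proved that a classical solution of class $C^{n-2}(\R^n)$ vanishes, provided that $a\leq2+2p$ or $u=o(|x|^2)$ at infinity. They obtained the same for $C^{2m-2}$ solutions when $2m>n>a$. Ng\^o and Ye \cite{NY} removed the proviso, and for $n=2m>a$ they needed only continuity at the origin. Their method is to show that $u$ is a distributional solution across the origin, which may be false when $n<2m$ or $a>2m$. They asked for which $p>1$ classical solutions exist in these two cases \cite[Section 8, Question 2]{NY}.

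\medskip
{\em (iii) Punctured solutions and sublinear exponents.}
If $Q(\theta)>0$, a multiple of $|x|^{-\theta}$ solves \eqref{PDE}. For $p>1$, nonexistence is known when $a=2m$ \cite{MP}. For $m=2$, $n\geq5$ and $a<4$, the exact range of $p>1$ is a result of Ng\^o recorded in \cite{NN}. Classical solutions have been studied for all $p$ when $a=0$ \cite{NNPY} and when $m=1$ \cite{GN}. See also \cite{Le} for $p=1$, $a\leq0$. The range $0<p\leq1$, $m\geq2$ is listed as largely open in \cite[Section 8]{NY}.

\medskip
Our first theorem allows every real $a$. The range
\begin{equation}\label{E}
2m-n\in\{3,7,11,\dots\}\qquad\text{and}\qquad 0<\theta<1
\end{equation}
will be called \emph{exceptional}. It does not occur in even dimensions.

\begin{thm}\label{T1}
Assume $2\leq n\leq2m$, $a\in\R$ and $p>1$. Outside the range \eqref{E}, problem \eqref{PDE} has a nontrivial continuous solution if and only if
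\[
a>2m\qquad\text{and}\qquad Q(\theta)>0 .
\]
In the range \eqref{E}, no nontrivial solution is differentiable at the origin.
\end{thm}

\begin{rem}
In the critical order case $n=2m\geq4$ we have $Q(\theta)=\prod_{k=0}^{m-1}(4k^2-\theta^2)$. So a nontrivial continuous solution exists exactly when $\frac{a-n}{p-1}$ lies in an interval $(4j-2,4j)$ with $4\leq4j\leq n-2$, or, if $4$ divides $n$, in $(n-2,\infty)$. Thus the Liouville theorem of \cite{CDQ} holds for all
\[
a\leq n-2+2p,
\]
and this bound cannot be raised.
\end{rem}

Theorem \ref{T1} relies on the following criterion, which holds for every order.

\begin{thm}\label{T2}
Assume $n\geq2$, $m\geq1$, $a\in\R$ and $p>1$. Then \eqref{PDE} has a nontrivial punctured solution if and only if $Q(\theta)>0$. If $a\geq2m$, the same is true of continuous solutions.
\end{thm}

\begin{rem}
The proofs of Theorems \ref{T1} and \ref{T2} apply unchanged to the inequality $(-\Delta)^mu\geq|x|^{-a}u^p$.
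\end{rem}

In the exceptional range the Liouville property really fails. For example, when $m$ is odd,
\begin{equation}\label{example}
(-\Delta)^m\frac1{1+|x|}=\frac{(2m)!}{|x|}\Big(\frac1{1+|x|}\Big)^{2m+1}\qquad\text{in }\R^3\setminus\{0\},
\end{equation}
as one sees from $\Delta^m u=r^{-1}(ru)^{(2m)}$ for radial $u$. Note that $0<\theta<1$ means $b>0$ and $p>1+b$ when $p>1$.

\begin{thm}\label{T3}
Assume $n\geq3$, $2m-n\in\{3,7,11,\dots\}$, $b=2m-a>0$ and $p>1$.

\noindent i) There is $p_*=p_*(n,m,a)\in(1+b,1+2b]$ such that \eqref{PDE} has a nontrivial radial continuous solution if and only if $p\geq p_*$. If $n=3$ and $a=1$, then $p_*=2m+1$.

\noindent ii) There is $p_1=p_1(n,m,a)>1+b$ such that every continuous solution, radial or not, vanishes if $p<p_1$.

\noindent iii) There is $p_0=p_0(n,m)>1$ such that every punctured solution is radial if $1+b<p\leq p_0$. In particular, when $2b\leq p_0-1$, a nontrivial continuous solution exists if and only if $p\geq p_*$.
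\end{thm}

\begin{rem}
For $n\geq2$, these theorems answer Question 2 of \cite{NY} with one exception. In the range \eqref{E}, we do not know whether there are \emph{nonradial} continuous solutions with $p_1\leq p<p_*$ and $p>p_0$. By Theorem \ref{T1} they could not be differentiable at the origin. We also have no general formula for $p_*$. Critical exponents defined only implicitly are familiar from Pucci's operators \cite{FQ}.
\end{rem}

For the remaining exponents, the answer depends on the parity of $m$.

\begin{thm}\label{T4}
Assume $n\geq2$, $m\geq1$, $a\in\R$ and $0<p\leq1$.

\noindent i) If $m$ is even, \eqref{PDE} always has a nontrivial continuous solution.

\noindent ii) Let $m$ be odd and $p<1$. A nontrivial punctured solution exists if and only if $2-2m<\theta<n-2$. A nontrivial continuous solution exists if and only if $2-2m<\theta<0$.

\noindent iii) Let $m$ be odd and $p=1$. A nontrivial punctured solution exists if and only if $a=2m$ and $Q(s)=1$ for some real $s$. A nontrivial continuous solution exists if and only if $a=2m$ and $Q(s)=1$ for some $s<0$.
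\end{thm}

Our proofs do not use the super poly-harmonic property. We write the equation for spherical means in the Emden-Fowler variable, which is also used for the local problem in \cite{HLY}, and apply the test function method of Mitidieri and Pohozaev \cite{MP} in that variable. For Theorem \ref{T3} we show that the radial integral equation, or else its truncation to a ball, is solvable. An alternative of this kind goes back to \cite{LGZ}. The main step is that a truncated solution excludes entire solutions for all smaller exponents. We prove this by sliding, in the spirit of \cite{BN}, but we compare logarithmic derivatives instead of solutions, using the total positivity \cite{K} of the kernel. We also use moving planes in integral form \cite{CLO} and a contraction argument of Birkhoff's type \cite{B}.

Section 2 contains the proofs of Theorems \ref{T1} and \ref{T2}. Theorem \ref{T3} is proved in Section 3 and Theorem \ref{T4} in Section 4.

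\section{Proof of Theorems \ref{T1} and \ref{T2}}

The letters $c,C$ stand for positive constants, and $X\asymp Y$ means $cY\leq X\leq CY$. Let $\bar f(r)$ be the mean of $f$ over $\partial B_r(0)$, let $D=d/dt$, and put $w(t):=\bar u(e^t)$. Averaging \eqref{PDE} gives
\begin{equation}\label{w}
Q(-D)w=(-1)^m\prod_{j=1}^{2m}(D-\mu_j)\,w=e^{bt}\,\overline{u^p}(e^t).
\end{equation}
Here $2-n=\mu_1\leq\dots\leq\mu_{2m}=2m-2$ are the numbers $2k$ and $2k+2-n$, $0\leq k\leq m-1$. For $p\neq1$ put
\[
V(t):=e^{\theta t}w(t),\qquad F(t):=e^{p\theta t}\,\overline{u^p}(e^t),\qquad\lambda_j:=\mu_j+\theta .
\]
Then
\begin{equation}\label{V}
Q(\theta-D)V=(-1)^m\prod_{j=1}^{2m}(D-\lambda_j)\,V=F\qquad\text{on }\R .
\end{equation}
In the rest of this section $p>1$ and $p'=\frac p{p-1}$. By Jensen's inequality, $F\geq V^p$, and this is the only property of $F$ that we need. (For supersolutions, define $F$ by \eqref{V}.) Fix a smooth function $\zeta$ with $\one_{[-1,1]}\leq\zeta\leq\one_{[-2,2]}$.

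\begin{lem}\label{test}
For all $t_0\in\R$ and $R\geq1$,
\begin{equation}\label{mass}
\int_{t_0-R}^{t_0+R}F\,dt\leq4R\Big(\max\{Q(\theta),0\}+\frac CR\Big)^{p'} .
\end{equation}
The constant $C$ depends only on $n$, $m$ and upper bounds for $|\theta|$ and $p'$.
\end{lem}

\begin{proof}
Take an integer $l\geq2mp'$ and let $\chi(t)=\zeta^l\big(\frac{t-t_0}R\big)$. Since $l-2m\geq l/p$, we have $|D^i\chi|\leq CR^{-1}\chi^{1/p}$ for $1\leq i\leq2m$. Hence $Q(\theta+D)\chi\leq A\chi^{1/p}$, where $A:=\max\{Q(\theta),0\}+C/R$. By \eqref{V} and H\"older's inequality,
\[
\int F\chi=\int V\,Q(\theta+D)\chi\leq A\int V\chi^{1/p}\leq A\,(4R)^{1/p'}\Big(\int F\chi\Big)^{1/p}.
\]
This gives \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $Q(\theta)\leq0$, the right side of \eqref{mass} is $CR^{1-p'}$, which tends to $0$ as $R\to\infty$. So $V\equiv0$ and $u\equiv0$. If $Q(\theta)>0$, then $\theta\neq0$ and $Q(\theta)^{1/(p-1)}|x|^{-\theta}$ is a solution. It is continuous when $a>2m$.
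\end{proof}

For $\lambda\neq0$ let $e_\lambda(t):=e^{\lambda t}\one_{\{\lambda t<0\}}$, so that $(D-\lambda)e_\lambda=-\operatorname{sgn}(\lambda)\,\delta_0$. If $Q(\theta)\neq0$, then
\begin{equation}\label{G}
G:=e_{\lambda_1}*\dots*e_{\lambda_{2m}}\quad\text{satisfies}\quad Q(\theta-D)G=\operatorname{sgn}(Q(\theta))\,\delta_0 .
\end{equation}

\begin{lem}\label{rep}
If $u$ is a nontrivial punctured solution, then $V=G*F$, and $V$ is bounded.
\end{lem}

\begin{proof}
By Theorem \ref{T2}, $Q(\theta)>0$. By \eqref{mass}, the integrals of $F$, and hence of $V$, over unit intervals are bounded. The kernel $G$ is bounded and decays exponentially, so $G*F$ is bounded. The difference $V-G*F$ solves the homogeneous equation, so it is a combination of functions $t^ie^{\lambda_jt}$ with real $\lambda_j\neq0$. Its integrals over unit intervals are bounded, and therefore it vanishes.
\end{proof}

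In the exceptional range, the kernel for $w$ does not depend on $\theta$.

\begin{lem}\label{kernel}
Assume $2m-n\in\{3,7,11,\dots\}$. Let $\rho$ be the convolution of all $e_{\mu_j}$ with $\mu_j\neq0$, and let $g(t):=\int_t^\infty\rho$. Then $G(t)=e^{\theta t}g(t)$ for every $\theta\in(0,1)$, and $Q(-D)g=\delta_0$. Moreover,
\begin{equation}\label{rho}
\rho(t)\asymp e^{-|t|},\qquad|\rho'|\leq\rho\leq g,
\end{equation}
and $\ell:=\rho/g$ is nondecreasing with $\ell(+\infty)=1$.
\end{lem}

\begin{proof}
The $\mu_j$ are distinct integers, and $-1,0,1$ are among them. Let $0<\theta<1$. Then $e^{-\theta t}e_{\lambda_j}$ equals $e_{\mu_j}$ if $\mu_j\neq0$, and $\one_{(-\infty,0)}$ if $\mu_j=0$. So $e^{-\theta t}G=\one_{(-\infty,0)}*\rho=g$. Exactly $\frac{2m-n+1}2$ of the factors defining $Q(\theta)$ are negative. This number is even, so $Q(\theta)>0$, and $Q(-D)g=\delta_0$ by \eqref{G}.

Since $e_1*e_{-1}=\frac12e^{-|t|}$, we have $\rho=e^{-|\cdot|}*\nu$ with $\nu\geq0$ and $0<\int e^{|s|}\nu(s)\,ds<\infty$. This gives $\rho\asymp e^{-|t|}$ and $|\rho'|\leq\rho$. It follows that $g(t)\geq-\int_t^\infty\rho'=\rho(t)$. A convolution of log-concave functions is log-concave \cite{P}, so $\ell=-g'/g$ is nondecreasing. Its limit is $1$ because $g\asymp e^{-t}$ for $t\geq0$.
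\end{proof}

By Lemmas \ref{rep} and \ref{kernel}, every punctured solution in the range \eqref{E} satisfies
\begin{equation}\label{wrep}
w(t)=\int_\R g(t-s)e^{-\theta s}F(s)\,ds,\qquad e^{-\theta s}F(s)=e^{bs}\,\overline{u^p}(e^s).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
For $a\geq2m$ apply Theorem \ref{T2}, noting that $Q(0)=0$. Now let $a<2m$, so that $\theta>0$, and let $u$ be a nontrivial continuous solution. Then $Q(\theta)>0$, and $w$ is bounded near $-\infty$.

Suppose $\lambda=\lambda_j$ is positive. By Lemma \ref{rep}, $V=e_\lambda*W$ for some $W\geq0$, $W\not\equiv0$. Hence
\begin{equation}\label{lower}
V(t)=e^{\lambda t}\int_t^\infty e^{-\lambda s}W(s)\,ds\geq ce^{\lambda t}\qquad\text{near }-\infty .
\end{equation}
If $\lambda$ occurs twice among the $\lambda_j$, the same bound holds for $W$, and then $V\geq c|t|e^{\lambda t}$ near $-\infty$.

\emph{Case i)} $n$ is even. Since $2\leq n\leq2m$, the number $0$ occurs twice among the $\mu_j$. Taking $\lambda=\theta$ gives $w(t)\geq c|t|$ near $-\infty$, a contradiction.

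\emph{Case ii)} $n$ is odd. Then $-1$ is one of the $\mu_j$, so $Q(1)=0$ and $\theta\neq1$. If $\theta>1$, then \eqref{lower} with $\lambda=\theta-1$ gives $w(t)\geq ce^{-t}$ near $-\infty$, a contradiction. So $0<\theta<1$, and there $Q(\theta)$ has the sign of $(-1)^{(2m-n+1)/2}$. Thus \eqref{E} holds.

Finally, in the range \eqref{E}, formulas \eqref{wrep} and \eqref{rho} give $-w'=\rho*(e^{-\theta s}F)\geq ce^t$ for $t\leq0$. So $\bar u(r)\leq u(0)-cr$ for $r\leq1$. Differentiability of $u$ at the origin would give $\bar u(r)=u(0)+o(r)$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

In this section $n$, $m$ and $b>0$ are fixed as in Theorem \ref{T3}. We use the functions $\rho,g,\ell$ of Lemma \ref{kernel} and write $g_0:=g(-\infty)\in(0,\infty)$.

\subsection{Radial solutions}
For $p>1$ and $T\in(-\infty,+\infty]$, consider positive bounded solutions of
\begin{equation}\tag{$I_{p,T}$}
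w(t)=\int_{-\infty}^Tg(t-s)e^{bs}w^p(s)\,ds,\qquad t\in\R .
\end{equation}
Such a $w$ is decreasing, $-w'/w$ takes values in $(0,1]$, and
\[
w(-\infty)=g_0\int_{-\infty}^Te^{bs}w^p(s)\,ds .
\]
If $w$ solves $(I_{p,T})$, then $e^{\theta\tau}w(\cdot+\tau)$ solves $(I_{p,T-\tau})$. So we may take $T=0$ when $T$ is finite, and $w(-\infty)=1$ when $T=\infty$.

Since $Q(-D)g=\delta_0$, a solution of $(I_{p,\infty})$ gives a radial continuous solution $u(x)=w(\log|x|)$ of \eqref{PDE}. Conversely, by Theorem \ref{T1} and \eqref{wrep}, a nontrivial radial continuous solution can exist only if $p>1+b$, and it then solves $(I_{p,\infty})$. We must therefore identify
\[
\mathcal P:=\{p>1:\ (I_{p,\infty})\text{ is solvable}\}\subset(1+b,\infty).
\]

\begin{lem}\label{alt}
The set $\mathcal P$ is closed. If $p>1$ and $p\notin\mathcal P$, then $(I_{p,0})$ is solvable.
\end{lem}

\begin{proof}
\textbf{\emph{Step 1.}} Suppose that $p_k\to p>1$, $T_k\to T\in(-\infty,+\infty]$, $0\leq\varepsilon_k\to0$, and that positive functions $W_k$ satisfy
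\begin{equation}\label{approx}
W_k(t)=\int_{-\infty}^{T_k}g(t-s)e^{bs}\big(W_k^{p_k}(s)+\varepsilon_k\big)\,ds,\qquad W_k(-\infty)=1 .
\end{equation}
We claim that $(I_{p,T})$ is solvable.

We have $|W_k'|\leq W_k\leq1$, so a subsequence converges locally uniformly to some $W$. The measures $e^{bs}(W_k^{p_k}+\varepsilon_k)\one_{\{s<T_k\}}ds$ have mass $1/g_0$ and densities at most $Ce^{bs}$. So they can lose mass only at $+\infty$, and only if $T=\infty$. If $\kappa\geq0$ is the lost mass, then
\[
W(t)=\int_{-\infty}^Tg(t-s)e^{bs}W^p\,ds+\kappa g_0,\qquad\int_{-\infty}^Te^{bs}W^p\,ds=\frac1{g_0}-\kappa .
\]
If $\kappa>0$, then $T=\infty$ and $W\geq\kappa g_0$, so the last integral diverges. Hence $\kappa=0$, and the claim follows. Taking $T_k=\infty$ and $\varepsilon_k=0$ shows that $\mathcal P$ is closed.

\textbf{\emph{Step 2.}} Fix $p>1$ and $\varepsilon\in(0,1]$. On $X:=\{y\in C([-\infty,0]):0\leq y\leq1\}$ define
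\[
\Phi(y)(t):=\Lambda(y)\int_{-\infty}^0g(t-s)e^{bs}(y^p+\varepsilon)\,ds,\qquad
\frac1{\Lambda(y)}:=g_0\int_{-\infty}^0e^{bs}(y^p+\varepsilon)\,ds .
\]
Then $\frac b{2g_0}\leq\Lambda(y)\leq\frac b{\varepsilon g_0}$, and $\Phi:X\to X$ is continuous. The functions $\Phi(y)$ are $1$-Lipschitz, and
\[
0\leq1-\Phi(y)(t)\leq C_\varepsilon\int_{-\infty}^0\big(g_0-g(t-s)\big)e^{bs}\,ds\to0\qquad\text{as }t\to-\infty .
\]
So $\Phi$ is compact and has a fixed point $y_\varepsilon$ by Schauder's theorem. Extend $y_\varepsilon$ to $\R$ by the integral formula, and put $T_\varepsilon:=b^{-1}\log\Lambda(y_\varepsilon)$. The numbers $T_\varepsilon$ are bounded below, and $y_\varepsilon(\cdot-T_\varepsilon)$ satisfies \eqref{approx} with parameters $p,T_\varepsilon,\varepsilon$. Letting $\varepsilon\to0$ along a subsequence, Step 1 shows that $(I_{p,T})$ is solvable for some $T\in(-\infty,+\infty]$. If $p\notin\mathcal P$, then $T$ is finite.
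\end{proof}

The next lemma is the reason why there is a single threshold.

\begin{lem}\label{slide}
Let $q>1$ and $T\in\{0,\infty\}$. Suppose $(I_{q,T})$ has a solution $w$ with $-w'/w\to1$ as $t\to+\infty$. Then $\mathcal P\cap(1,q)=\emptyset$. When $T=0$, the condition at $+\infty$ is automatic.
\end{lem}

\begin{proof}
If $T=0$, then $-w'(t)/w(t)$ is an average of $\ell(t-s)$ over $s<0$, so it tends to $1$.

Suppose $U$ solves $(I_{p,\infty})$ with $1<p<q$. Put
\[
\phi:=-\frac{w'}w,\qquad\psi:=-\frac{U'}U,\qquad M(\tau):=\sup_{t\in\R}\frac{\psi(t+\tau)}{\phi(t)} .
\]

\textbf{\emph{Step 1.}} \emph{If $M(\tau)\leq q/p$, then $M(\tau)\leq1$.} Let
\[
F_1(s):=e^{bs}w^q(s)\one_{\{s<T\}},\qquad F_2(s):=e^{b(s+\tau)}U^p(s+\tau),\qquad h:=F_1/F_2 .
\]
For $s<T$ we have $(\log h)'=p\psi(s+\tau)-q\phi(s)\leq0$. So $h$ is nonincreasing on $\R$. Fix $t$, and let $\pi$ be the probability measure $g(t-s)F_2(s)\,ds/U(t+\tau)$. The function $s\mapsto\ell(t-s)$ is also nonincreasing. Chebyshev's integral inequality therefore gives
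\[
\phi(t)=\frac{\int\ell(t-s)h(s)\,d\pi(s)}{\int h(s)\,d\pi(s)}\geq\int\ell(t-s)\,d\pi(s)=\psi(t+\tau).
\]

\textbf{\emph{Step 2.}} \emph{$M(\tau)\leq q/p$ when $-\tau$ is large.} Choose $L\geq0$ with $\phi\geq p/q$ on $[L,\infty)$. Since $\psi\leq1$, only $t\leq L$ needs attention. Put $\eta(t):=\int_{-\infty}^0e^{-|t-s|}e^{bs}\,ds$. On $(-\infty,L]$ we have $\eta\asymp e^{\min\{b,1\}t}$ if $b\neq1$, and $\eta\asymp(1+|t|)e^t$ if $b=1$. By \eqref{rho}, for $t\leq L$,
\[
\phi(t)\geq c\,\eta(t),\qquad\psi(t)\leq C\eta(t)+Ce^t\int_0^\infty e^{bs}U^p\,ds\leq C\eta(t).
\]
The claim follows because $\sup_{t\leq L}\eta(t+\tau)/\eta(t)\to0$ as $\tau\to-\infty$.

\textbf{\emph{Step 3.}} By \eqref{rho}, $|U''|\leq|U'|\leq U$, so $|(\log\psi)'|\leq2$. Hence $M(\tau')\leq e^{2|\tau-\tau'|}M(\tau)$ for all $\tau,\tau'$. By Step 2, $M$ is finite and continuous. By Step 1 it omits the interval $(1,q/p]$, so by Step 2 again, $M\leq1$ on $\R$. In particular $\phi(-\tau)\geq\psi(0)>0$ for all $\tau$. But $w'=-\rho*F_1\to0$ at $-\infty$ by dominated convergence, while $w(-\infty)>0$. So $\phi(-\infty)=0$, a contradiction.
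\end{proof}

\begin{lem}\label{mp}
For $p=1+2b$, equation $(I_{p,0})$ has no solution.
\end{lem}

\begin{proof}
Here $\theta=\frac12$. Suppose $w$ is a solution, and put $v:=e^{t/2}w$ and $f:=v^p\one_{(-\infty,0)}$. Then $v=G*f$, and $f$ is bounded and integrable.

The negative $\lambda_j$ are $-\frac12-2k$, $0\leq k\leq\frac{n-3}2$, and their opposites are also among the $\lambda_j$. Let $G_0$ be the convolution of the $e_\lambda$ belonging to these pairs. Then $G=G_0*\nu$, where $\nu\geq0$ is integrable and supported in $(-\infty,0]$. The kernel $G_0$ is positive, even, log-concave and in $W^{1,1}(\R)$. Thus it is nonincreasing on $(0,\infty)$, with $G_0'<0$ for large arguments. With $Z:=G_0*f\in C^1(\R)$ we have
\begin{equation}\label{vZ}
v(t)=\int_0^\infty\nu(-s)Z(t+s)\,ds .
\end{equation}

Call $\kappa\in\R$ \emph{admissible} if $d_\kappa(s):=f(\kappa-s)-f(\kappa+s)\geq0$ for a.e.\ $s>0$. The admissible set is closed and contains $[0,\infty)$. Suppose it is not all of $\R$, and let $[\kappa_0,\infty)$, $\kappa_0\leq0$, be the largest half-line that it contains. For $\kappa\geq\kappa_0$ and $h>0$,
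\begin{align*}
Z(\kappa-h)-Z(\kappa+h)&=\int_0^\infty\big[G_0(s-h)-G_0(s+h)\big]d_\kappa(s)\,ds>0,\\
-Z'(\kappa)&=-\int_0^\infty G_0'(s)\,d_\kappa(s)\,ds>0 .
\end{align*}
Indeed, both expressions are integrals of nonnegative functions that are positive for large $s$. The quotient $(Z(\kappa-h)-Z(\kappa+h))/h$ extends continuously to $h=0$ with value $-2Z'(\kappa)$. By compactness there is $\varepsilon\in(0,1)$ such that
\[
Z(\kappa-h)\geq Z(\kappa+h)\qquad\text{for }\kappa\geq\kappa_0-\varepsilon,\quad0\leq h\leq1-\kappa_0 .
\]
By \eqref{vZ}, $v(\kappa-h)\geq v(\kappa+h)$ for the same $\kappa$ and $h$, and so $d_\kappa(h)\geq0$. For $h>1-\kappa_0$ we have $f(\kappa+h)=0$. Hence every $\kappa\geq\kappa_0-\varepsilon$ is admissible, contrary to the choice of $\kappa_0$.

So every $\kappa$ is admissible, and $f$ is nonincreasing on $(-\infty,0)$. This contradicts $f(-\infty)=0<f(-1)$.
\end{proof}

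\begin{proof}[Proof of Theorem \ref{T3} i)]
By Lemmas \ref{alt} and \ref{mp}, $1+2b\in\mathcal P$. Let $p\in\mathcal P$ and $q>p$. By Lemma \ref{slide}, $(I_{q,0})$ is not solvable, so $q\in\mathcal P$ by Lemma \ref{alt}. As $\mathcal P$ is closed and contained in $(1+b,\infty)$, we get $\mathcal P=[p_*,\infty)$ with $1+b<p_*\leq1+2b$.

If $n=3$ and $a=1$, then $m$ is odd. By \eqref{example}, a multiple of $(1+e^t)^{-1}$ solves $(I_{2m+1,\infty})$. It satisfies the hypothesis of Lemma \ref{slide}, so $p_*=2m+1$.
\end{proof}

\subsection{Solutions without symmetry}
Write $N:=2m-n$. The fundamental solution of $(-\Delta)^m$ is $c_0|x|^N$, where $c_0=\Gamma(-\frac N2)/(4^m\pi^{n/2}(m-1)!)$. This constant is positive because $N\equiv3\pmod4$. For $x,y\neq0$ define
\[
K(x,y):=c_0\Big(|x-y|^N-\sum_{j=0}^N\frac{(-y\cdot\nabla_x)^j|x|^N}{j!}\Big),\qquad
k(x,y):=|y|^N\min\Big\{1,\frac{|y|}{|x|}\Big\}.
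\]
Then $(-\Delta_x)^mK(\cdot,y)=\delta_y$ in $\R^n\setminus\{0\}$.

\begin{lem}\label{Kb}
If $\gamma\in[0,\pi]$ is the angle between $x$ and $y$, then
\[
c\,(\sin\gamma)^{N+1}k(x,y)\leq K(x,y)\leq C\,k(x,y),
\]
with constants depending only on $n$ and $m$.
\end{lem}

\begin{proof}
The function $|z|^N$ is a positive multiple of $\int_{S^{n-1}}|z\cdot\xi|^Nd\xi$. For $A>0$, the Taylor polynomial of degree $N$ of $B\mapsto|A-B|^N$ at $0$ is $(A-B)^N$. Since $N$ is odd, the remainder is $2(B-A)_+^N$. Using the symmetry $\xi\mapsto-\xi$, we obtain
\[
K(x,y)=c_1\int_{\{\xi\in S^{n-1}:\ x\cdot\xi>0\}}\big((y-x)\cdot\xi\big)_+^N\,d\xi,\qquad c_1>0 .
\]
The integrand is at most $|y|^N$ and vanishes unless $0<x\cdot\xi<|y|$. This gives the upper bound.

For the lower bound, choose coordinates with $x=|x|(1,0,\dots,0)$ and $y=|y|(\cos\gamma,\sin\gamma,0,\dots,0)$. Consider the $\xi$ with $\xi_2\geq\frac34$ and $0<\xi_1<\frac{\sin\gamma}4\min\{1,|y|/|x|\}$. They satisfy $(y-x)\cdot\xi\geq\frac14|y|\sin\gamma$, and they form a set of measure at least $c\sin\gamma\,\min\{1,|y|/|x|\}$.
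\end{proof}

Suppose a set $A$ occupies at least a fraction $\alpha>0$ of a sphere $\partial B_r$. Removing two small caps around $\pm rx/|x|$, we deduce from Lemma \ref{Kb} that
\begin{equation}\label{caps}
\int_{A\cap\partial B_r}K(x,y)\,d\sigma(y)\geq c(n,m,\alpha)\int_{\partial B_r}k(x,y)\,d\sigma(y).
\end{equation}

\begin{lem}\label{Krep}
Let $p>1+b$, let $u$ be a nontrivial punctured solution, and put $f:=|x|^{-a}u^p$. Then
\begin{equation}\label{uK}
u(x)=\int_{\R^n}K(x,y)f(y)\,dy\qquad\text{and}\qquad0<u(x)\leq C_0\,\bar u(|x|),
\end{equation}
where $C_0\geq1$ depends only on $n$ and $m$.
\end{lem}

\begin{proof}
For $|x|=e^t$, estimate \eqref{mass} and $0<\theta<1$ give
\[
J(|x|):=\int_{\R^n}k(x,y)f(y)\,dy=|S^{n-1}|\int_\R\min\{1,e^{s-t}\}e^{-\theta s}F(s)\,ds\leq Ce^{-\theta t}.
\]
So $\tilde u:=\int K(\cdot,y)f(y)\,dy$ is continuous in $\R^n\setminus\{0\}$ and is $O(|x|^{-\theta})$. The difference $u-\tilde u$ is poly-harmonic there. By Lemma \ref{rep}, the mean of $|u-\tilde u|$ over $\partial B_r$ is at most $Cr^{-\theta}$ for all $r>0$.

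Each spherical harmonic coefficient of $u-\tilde u$ is a finite combination of integer powers of $r$, possibly multiplied by powers of $\log r$. Since $\theta$ is not an integer, all these coefficients vanish. Thus $u=\tilde u$. Lemma \ref{Kb} now gives $0<u\leq CJ$ and $\bar u\geq cJ$, with constants depending only on $n$ and $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} ii)]
For $p\leq1+b$, use Theorem \ref{T1}. Let $1+b<p\leq1+2b$, so that $\frac12\leq\theta<1$, and let $u$ be a nontrivial continuous solution. By \eqref{wrep}, $w$ is positive and decreasing. After scaling we may assume $w(-\infty)=1$, so that $\int_\R e^{-\theta s}F\,ds=1/g_0$.

By \eqref{uK}, $\overline{u^p}\leq C_0^{p-1}\bar u^p\leq C_0^{2b}$. Hence there is $L=L(n,m,b)$ such that $\int_{-\infty}^Le^{-\theta s}F\,ds\leq\frac1{2g_0}$. By \eqref{mass},
\[
\frac1{2g_0}\leq\int_L^\infty e^{-\theta s}F\,ds\leq C\sup_{t_0}\int_{t_0-1}^{t_0+1}F\,ds\leq CR\Big(Q(\theta)+\frac CR\Big)^{p'}
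\]
for all $R\geq1$, with $C$ independent of $p$ and $u$.

Suppose such solutions existed for a sequence $p\downarrow1+b$. Then $Q(\theta)\to Q(1)=0$ and $p'\to1+\frac1b$. In the limit we would get $\frac1{2g_0}\leq CR^{-1/b}$ for all $R\geq1$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} iii)]
Let $1+b<p\leq2$, and let $u$ be a nontrivial punctured solution. All constants below depend only on $n$ and $m$.

\textbf{\emph{Step 1.}} Since $u\leq C_0\bar u$, the set $\{u\geq\bar u/2\}$ occupies at least a fraction $\frac1{2C_0}$ of each sphere $\partial B_r$. Also $\overline{u^p}\leq C_0\bar u^p$. By \eqref{caps} and \eqref{uK}, we get $u\geq cJ$. Therefore
\begin{equation}\label{harnack}
u(x)\asymp J(|x|)\asymp\bar u(|x|).
\end{equation}

\textbf{\emph{Step 2.}} Let $O$ be a rotation, $h(x):=u(Ox)/u(x)$ and $M:=\sup|\log h|$. By \eqref{harnack}, $M\leq C$. Suppose $M>0$. Since $K(Ox,Oy)=K(x,y)$,
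\[
h(x)=\int h^p\,d\pi_x,\qquad d\pi_x(y):=\frac{K(x,y)f(y)\,dy}{u(x)},
\]
and $\pi_x$ is a probability measure.

The function $\log h$ has mean zero on each sphere $\partial B_r$ and is at least $-M$. So $A:=\{\log h\leq M/2\}$ occupies at least one third of each such sphere. By \eqref{caps} and \eqref{harnack}, $\pi_x(A)\geq c_2$ for some $c_2\in(0,1)$. Hence $h\leq e^{pM}\big(1-c_2(1-e^{-M/2})\big)$. As $M\leq C$, this gives
\[
\log h\leq pM-c_2(1-e^{-M/2})\leq(p-c_3)M
\]
for some $c_3\in(0,1)$. The same argument for $O^{-1}$ gives $-\log h\leq(p-c_3)M$. So $M\leq(p-c_3)M$, which is impossible for $p\leq p_0:=1+c_3/2$. Thus $u$ is radial for such $p$.

The last assertion of iii) follows from i) and Theorem \ref{T1}, because $p_*\leq1+2b$.
\end{proof}

\section{Proof of Theorem \ref{T4}}

\subsection{Existence}
It suffices to construct radial solutions, for which \eqref{w} reads $Q(-D)w=e^{bt}w^p$.

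\emph{Case i)} $m$ is even. First let $p<1$. Let $E$ be the convolution of the $2m$ functions $e^{\mu_jt}\one_{\{t>0\}}$. It is positive for $t>0$, and $E\asymp t^{2m-1}$ on $(0,1]$. Consider
\[
w(t)=\int_0^tE(t-s)e^{bs}w^p(s)\,ds .
\]
For small $\varepsilon$, the functions $\varepsilon t^{2m/(1-p)}$ and $\varepsilon^{-1}t^{2m/(1-p)}$ are a subsolution and a supersolution on $[0,1]$. Monotone iteration gives a solution between them. It stays positive and continues to $(0,\infty)$, since the nonlinearity is sublinear. Extended by zero for $t<0$, it is a $C^{2m}$ solution on $\R$. The resulting $u$ vanishes near the origin.

Now let $p=1$. With $y_1=w$, the equation is the linear cooperative system
\[
y_j'=\mu_{2m+1-j}\,y_j+y_{j+1}\quad(1\leq j<2m),\qquad y_{2m}'=\mu_1y_{2m}+e^{bt}y_1 .
\]
Its flow preserves nonnegativity forward in time. Take the solution with data $(1,\dots,1)$ at $t=-k$ and normalize it so that $|y(0)|=1$. As $k\to\infty$, a subsequence converges to a nontrivial solution whose components are nonnegative on $\R$. Then $w\not\equiv0$ and $w'\geq(2m-2)w\geq0$. Since $m\geq2$, we get $w(-\infty)=0$. This proves i).

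\emph{Case ii)} $m$ is odd, $p<1$ and $2-2m<\theta<n-2$. Then $\lambda_1<0<\lambda_{2m}$. Choose $\lambda_-<0<\lambda_+$ among the $\lambda_j$, taking $\lambda_-=\theta$ if $\theta<0$. Put $H:=e^{\lambda_-t}+e^{\lambda_+t}$. Choose
\[
\beta_-\in(\lambda_-,p\lambda_-),\qquad\beta_+\in(p\lambda_+,\lambda_+),
\]
different from all $\lambda_j$. By \eqref{G} with $\theta-\beta_\pm$ in place of $\theta$, the operator $Q(\theta-D)$ has fundamental solutions $G_\pm$ with $e^{-\beta_\pm t}G_\pm\in L^1(\R)$. Define
\[
\mathcal Lf:=G_-*(f\one_{\{t<0\}})+G_+*(f\one_{\{t\geq0\}}).
\]
If $|f|\leq H^p$, then $|\mathcal Lf|\leq C(e^{\beta_-t}+e^{\beta_+t})\leq CH$.

Consider the continuous functions $V$ with $|V-AH|\leq AH/2$, with the norm $\sup|V|/H$. For large $A$, the map $V\mapsto AH+\mathcal L(V^p)$ preserves this set and has Lipschitz constant at most $CA^{p-1}<1$. Its fixed point is a positive solution of $Q(\theta-D)V=V^p$. If $\theta<0$, then $w=e^{-\theta t}V\to A$ as $t\to-\infty$, so $u$ is continuous.

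\emph{Case iii)} $p=1$, $a=2m$ and $Q(s)=1$. Then $|x|^{-s}$ is a solution, and it is continuous if $s<0$.

\subsection{Nonexistence}
From now on $m$ is odd. The next lemma has a mirror version at $-\infty$, obtained by replacing $t$ by $-t$ and $\lambda_j$ by $-\lambda_j$.

\begin{lem}\label{ode}
Let $\lambda_1\leq\dots\leq\lambda_{2m}$ be real numbers. Suppose that $V\in C^{2m}(\R)$, $V\geq0$ and $F:=-\prod_j(D-\lambda_j)V\geq0$.

\noindent a) If $\lambda_{2m}\leq0$, then $\int_0^\infty F<\infty$.

\noindent b) If $\sup_{k\geq0}\int_k^{k+1}F<\infty$ and $V\leq\varepsilon(t)F$ for large $t$, where $\varepsilon(t)\to0$ as $t\to+\infty$, then $V\equiv0$.
\end{lem}

\begin{proof}
a) Put $\lambda:=\lambda_{2m}$ and $W:=\prod_{j<2m}(D-\lambda_j)V$. Then $(e^{-\lambda t}W)'=-e^{-\lambda t}F$. If $W$ is negative somewhere, then $W\leq-ce^{\lambda t}$ for large $t$. Now if $(D-\lambda_j)Y\leq-ce^{\lambda t}$ for large $t$, then $Y\leq-c'e^{\lambda t}$ for large $t$, because $\lambda_j\leq\lambda$. Applying this $2m-1$ times makes $V$ negative. Hence $W\geq0$, and $\int_0^\infty F\leq\int_0^\infty e^{-\lambda t}F\leq W(0)$.

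b) Testing with translates of a fixed cut-off function gives $\int_k^{k+1}F\leq C\int_{k-1}^{k+2}V$. So $S_k:=\sup_{i\geq k}\int_i^{i+1}F$ satisfies $S_k\leq o(1)S_{k-1}$. Therefore the integrals of $F$ and $V$ over $[k,k+1]$ decay faster than any exponential.

Let $\check E\geq0$ be the convolution of the functions $e^{-\lambda_jt}\one_{\{t>0\}}$. Since $2m$ is even, $V(t)+\int_t^\infty\check E(s-t)F(s)\,ds$ solves the homogeneous equation on $\R$. It decays faster than any exponential in the same averaged sense, so it vanishes. Both terms are nonnegative, and hence $V\equiv0$.
\end{proof}

For $p<1$, Jensen's inequality no longer bounds $V$ by $F$. We use instead
\begin{equation}\label{VF}
V(t)\leq\mathcal M(t)^{1-p}F(t),\qquad\mathcal M(t):=e^{\theta t}\max_{|x|=e^t}u(x).
\end{equation}

\begin{lem}\label{sup}
Let $0<p<1$. If $\int_{\tau-1}^{\tau+1}F\to0$ as $\tau\to+\infty$ (or as $\tau\to-\infty$), then $\mathcal M(\tau)\to0$ in the same limit.
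\end{lem}

\begin{proof}
The function $u_\tau(x):=e^{\theta\tau}u(e^\tau x)$ solves \eqref{PDE}. For $\frac12\leq s\leq1$ put $A_s:=\{e^{-s}<|x|<e^s\}$ and $Y(s):=\sup_{A_s}u_\tau$. By hypothesis, $\delta:=\int_{A_1}u_\tau^p\to0$. Fix $q>n$. For $\frac12\leq s<s'\leq1$, interior estimates for $\Delta^m$ and Young's inequality give
\begin{align*}
Y(s)&\leq C(s'-s)^{-n}\|u_\tau\|_{L^1(A_{s'})}+C\|u_\tau^p\|_{L^q(A_{s'})}\\
&\leq C(s'-s)^{-n}Y(s')^{1-p}\delta+CY(s')^{p(1-1/q)}\delta^{1/q}\\
&\leq\tfrac12Y(s')+C(s'-s)^{-n/p}\delta^{1/p}+C\delta^{\kappa},
\end{align*}
where $\kappa=(q-p(q-1))^{-1}>0$. Iterate this along $s_0=\frac12$, $s_{i+1}-s_i=\frac12(1-\sigma)\sigma^i$, with $\sigma\in(0,1)$ chosen so that $\sigma^{-n/p}<2$. We obtain $\mathcal M(\tau)\leq Y(\frac12)\leq C(\delta^{1/p}+\delta^\kappa)$.
\end{proof}

\emph{The case $p<1$.} If $\theta\leq2-2m$, then $\lambda_{2m}\leq0$. Lemma \ref{ode} a) and Lemma \ref{sup} give $\mathcal M(+\infty)=0$. Then \eqref{VF} and Lemma \ref{ode} b) give $u\equiv0$. If $\theta\geq n-2$, then $\lambda_1\geq0$, and the mirror argument applies.

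It remains to consider a continuous solution with $\theta\geq0$. Then $V$ and $F$ are bounded near $-\infty$. If $\theta>0$, clearly $\mathcal M(-\infty)=0$. If $\theta=0$, test \eqref{V} with $\zeta(\frac{t+3R}R)$. Since $Q(0)=0$, this gives $\int_{-4R}^{-2R}F\leq C$ for all $R\geq1$. As $F(-\infty)=u(0)^p$, we get $u(0)=0$, and again $\mathcal M(-\infty)=0$. In both cases \eqref{VF} and the mirror version of Lemma \ref{ode} b) give $u\equiv0$. This proves ii).

\emph{The case $p=1$.} Here $Q(-D)w=e^{bt}w$. If $b>0$, apply both parts of Lemma \ref{ode} with
\[
V=e^{-\mu_{2m}t}w,\qquad F=e^{bt}V,\qquad\lambda_j=\mu_j-\mu_{2m}.
\]
This gives $w\equiv0$. If $b<0$, use $\mu_1$ in place of $\mu_{2m}$ and the mirror version.

Let $b=0$ and $w\not\equiv0$. Then $w$ is an exponential polynomial whose exponents $z$ satisfy $Q(-z)=1$. As $t\to-\infty$,
\[
w(t)=|t|^ie^{\mu t}\big(P(t)+o(1)\big),
\]
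where $i\geq0$, $\mu$ is real and $P$ is a nonzero real trigonometric sum. Since $w\geq0$ and $P$ is almost periodic, $P\geq0$. So $P$ has a positive constant term, which means that $\mu$ itself is one of the exponents. Thus $Q(-\mu)=1$. If $u$ is continuous, then $\mu\geq0$, and $\mu\neq0$ because $Q(0)=0$. This proves iii) and completes the proof of Theorem \ref{T4}. \qed

\end{document}
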